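\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the emergence of random matrix level statistics\\
from poissonian periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small\noindent
{\bf Abstract - }We model the periodic orbits of a chaotic billiard by a
poissonian process, and condition this process on the trace formula producing
a discrete real spectrum in an energy window. We prove that the semiclassical
form factor then equals that of random matrix theory for all $\tau$,
saturation included, with or without time reversal symmetry. The same holds
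for spacing distributions and for correlation functions of every order, while
the orbit lengths remain poissonian on small scales.
\end{quote}

\section{Introduction}

Random matrix theory makes a definite prediction for the spectral form factor
of a chaotic system. Put $g=2$ if the system has time reversal symmetry and
$g=1$ if it has not, and let $\beta=2/g$. With $\tau$ denoting time in units of
the Heisenberg time, the unitary (GUE) and orthogonal (GOE) predictions are
\cite{Meht}
\begin{equation}
K_2(\tau)=\min(\tau,1),\qquad
K_1(\tau)=\begin{cases}
2\tau-\tau\log(1+2\tau), & \tau\le 1,\\[1mm]
2-\tau\log\dfrac{2\tau+1}{2\tau-1}, & \tau\ge 1 .
\end{cases} \label{RMT}
\end{equation}
Berry \cite{Berry} obtained the initial slope $K=g\tau$ from the diagonal terms
of a double sum over periodic orbits. Dahlqvist \cite{Dahl} extended this to
finite $\tau$ from two assumptions: (A) the semiclassical zeta function has its
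zeros at the real quantum levels, apart from one extra zero, and (B) the orbits
form a poissonian process. The linear law cannot be the whole answer. It never
saturates, and for $g=2$ it differs from (\ref{RMT}) at every $\tau>0$. Where
the deviation starts, and how saturation is related to the system being bound,
are left open in \cite{Dahl}. Later work has recovered (\ref{RMT}) by formal
summation over particular families of correlated orbits \cite{SR,MHBHA,HMABH}.

We show here that, in the statistical model, no such families have to be
supplied. In \cite{Dahl} assumption A serves only to subtract the contribution
of the extra zero. But it is also a severe constraint on the orbits, since an
arbitrary sequence does not sum to delta functions of unit weight. We therefore
take the poissonian process of assumption B and {\em condition} it on
assumption A. We prove that this gives exactly (\ref{RMT}) for all $\tau$, as
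well as the random matrix spacing distributions and higher correlations. No
matrix ensemble, and no probability distribution of levels, is put in. Like the
result of \cite{Dahl}, ours concerns a stochastic model of the orbits. It is not
a proof of universality for an individual billiard.

Section 2 makes the two assumptions precise. Section 3 contains the results,
first for the levels (theorem 1) and then for the orbits (theorem 2). The role
of the assumptions is examined in section 4, and earlier work in section 5. Two
estimates for Dyson's circular ensembles are proved in the appendix.

\section{Preliminaries}

We use the momentum $k$ as spectral variable and write $d_0(k)\propto k$ for the
Weyl density. The symbols $C$ and $c$ denote positive constants that do not
depend on the parameters $N$ and $M$ introduced below.

\subsection{The sequence of periodic orbits}

In Gutzwiller's formula a prime orbit of length $l$ contributes
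$\pi^{-1}\Re(ae^{ikl})$ to the oscillating part $d_{osc}(k)$ of the level
density. The amplitude $a$ is $l|\Lambda|^{-1/2}$ times a phase factor, where
$\Lambda$ is the expanding eigenvalue. The phase may contain Maslov indices or
a magnetic flux. Orbits come in classes of $g$ with the same $(l,a)$. As in
\cite{Dahl}, the model omits repetitions.

\medskip\noindent
\underline{Assumption B:}\\
{\em The pairs $(l_i,a_i)$, one for each class, form a poissonian process $\Pi$
with intensity $\nu=\nu_l(da)\,dl$. The functions
\[
m_1(l)=g\int|a|^2d\nu_l,\qquad m_2(l)=g\int a^2\,d\nu_l,\qquad
m_4(l)=\int|a|^4d\nu_l
\]
are bounded on bounded intervals. As $l\to\infty$ we have $m_1/l\to1$ and
$m_4/l^3\to0$, and $m_2/l$ has a limit.}

\medskip
The condition on $m_1$ is the sum rule of Hannay and Ozorio de Almeida
\cite{HOA}. Probability and expectation for $\Pi$ are denoted by $\PP$ and
$\EE$.

\subsection{The level density in a window}

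Consider the window $\kappa\le k\le\kappa+\Omega/d_0(\kappa)$, which according
to Weyl's law holds about $\Omega$ levels. We give it the coordinate
\[
\theta=\rho\,(k-\kappa)\in[0,2\pi],\qquad \rho=2\pi d_0(\kappa)/\Omega .
\]
Let $F(\theta)$ be a real trigonometric polynomial that vanishes at the ends of
the window. Extend it by zero outside, and put
$\tilde F(\lambda)=\int F(\theta)e^{i\lambda\theta}d\theta$, so that
$\tilde F(\lambda)=O((1+|\lambda|)^{-2})$. The integral of $F$ against
$d_{osc}(k)\,dk$ is
\begin{equation}
d_{osc}[F]=\int u_F\;d(\Pi-\nu),\qquad
u_F(l,a)=\frac{g}{\pi\rho}\Re\left(ae^{i\kappa l}\tilde F(l/\rho)\right).
\label{dosc}
\end{equation}
Subtracting $\nu$ removes the extra zero, as in \cite{Dahl}. The compensated
sum converges in mean square, so no conditional convergence of the trace
formula is needed. Define
\begin{equation}
T_n=d_{osc}[\cos n\theta-1]+i\,d_{osc}[\sin n\theta],\qquad n=1,\dots,M .
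\end{equation}
Then $iT_n/n$ is a Fourier coefficient of the oscillating part of the spectral
staircase. It is dominated by orbits with $l\approx n\rho$, that is, with
$\tau=l/(2\pi d_0)\approx n/\Omega$.

Suppose that the trace formula produces $N$ simple real levels
$\theta_1,\dots,\theta_N$ in the window. Inserting a sum of delta functions
minus $d_0$ for $d_{osc}$, we find as $\kappa\to\infty$
\begin{equation}
T_n=t_n+\Omega-N+o(1),\qquad t_n=\sum_{j=1}^N e^{in\theta_j}. \label{trace}
\end{equation}
We regard $[0,2\pi]$ as a circle. Let $S$ be the set of unordered
configurations of $N$ points whose mutual distances are at least $M^{-1/2}$, so
that $M$ coefficients resolve them. Let $\Gamma\subset\mathbb{C}^M$ be the image
of $S$ under the map $(t_n+\Omega-N)_{n\le M}$. This map is injective for
$M\ge N$, by Newton's identities. We use assumption A in the form (\ref{trace}),
with a tolerance $\epsilon>0$.

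\medskip\noindent
\underline{Assumption A:}\\
{\em The following event $\cA$ occurs: the vector $T=(T_1,\dots,T_M)$ lies
within Euclidean distance $\epsilon$ of $\Gamma$.}

\medskip
On $\cA$ we define {\em the levels} to be the configuration whose image is
nearest to $T$, with ties broken in any measurable way. Throughout, $M$ and
$\Omega$ depend on $N\ge 3$, and with $L=\log M$ we require
\begin{equation}
M\ge N^6,\qquad L=N^{o(1)},\qquad |\Omega-N|\le L . \label{param}
\end{equation}
One may take $M=N^6$ and $\Omega=N$.

\subsection{Spectral statistics}

The form factor has to be smoothed in $\tau$. For a smooth $\psi\ge0$ with
compact support in $(0,\infty)$, the windowed version of
$\int\psi K_{sc}\,d\tau$ is
\begin{equation}
K_{sc}[\psi]=\frac1{N^2}\sum_{n=1}^M\psi(n/N)\,|T_n|^2 . \label{Ksc}
\end{equation}
This is a double sum over periodic orbits.

To describe the levels themselves, order them and put $x_j=N\theta_j/2\pi$,
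$x_{j+N}=x_j+N$ and $s_j=x_{j+1}-x_j$. A {\em spacing statistic} is a function
\begin{equation}
X=\frac1N\sum_{j=1}^N\varphi(s_j,\dots,s_{j+r-1})
\end{equation}
with $\varphi$ real, bounded and Lipschitz. A {\em correlation statistic} is a
function
\begin{equation}
X=\frac1N\sum_{j=1}^N\ \sum_{k_1,\dots,k_r\in\mathbb{Z}}
f(x_{k_1}-x_j,\dots,x_{k_r}-x_j)
\end{equation}
with $f$ a real Schwartz function. Both satisfy $|X|\le CN^r$.

Finally, $\mu_N$ denotes Dyson's circular ensemble \cite{Dyson}, whose density
is proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$, and
$\mu_N[X]$ denotes an average over it. As $N\to\infty$ its local statistics are
those of the GOE ($\beta=1$) or the GUE ($\beta=2$) \cite{Meht}. In particular
\begin{equation}
\frac1{N^2}\sum_{n\ge1}\psi(n/N)\,\mu_N\big[|t_n|^2\big]\to
\int\psi(\tau)K_\beta(\tau)\,d\tau . \label{circ}
\end{equation}

\section{The form factor}

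We identify $\mathbb{C}^M$ with $\mathbb{R}^{2M}$, with scalar product
$\ip{v}{y}=\Re\sum\bar v_ny_n$, and write $\|\cdot\|_1$ for the trace norm. It is
convenient to rescale both sides of (\ref{trace}):
\[
Y_n=\frac{T_n}{\sqrt{gn}},\qquad y_n=\frac{t_n}{\sqrt{gn}},\qquad
b_n=\frac{\Omega-N}{\sqrt{gn}} .
\]

\subsection*{Assuming independent orbits only}

\begin{lemma}
Fix $N$ and let $\kappa\to\infty$. Then $Y$ converges in law, together with its
second moments, to a Gaussian vector with density proportional to
$\exp(-\ip{z}{B^{-1}z})$. The symmetric matrix $B$ satisfies
\begin{equation}
B\ge\tfrac12 I,\qquad \|B-I\|_1\le CL^2 . \label{B}
\end{equation}
\end{lemma}

\begin{proof}
We have $\ip{v}{Y}=d_{osc}[F]$, where
\[
F=\sum_{0<|n|\le M}c_n(e^{in\theta}-1),\qquad
c_n=\overline{c_{-n}}=\frac{\bar v_n}{2\sqrt{gn}}\quad(n>0).
\]
After the substitution $l=\rho\lambda$, the variance of (\ref{dosc}) is
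\[
\int u_F^2\,d\nu=\frac g{2\pi^2}\int_0^\infty\left\{
\frac{m_1(\rho\lambda)}{\rho}|\tilde F(\lambda)|^2+
\Re\Big(\frac{m_2(\rho\lambda)}{\rho}e^{2i\kappa\rho\lambda}
\tilde F(\lambda)^2\Big)\right\}d\lambda .
\]
Here $\rho\to\infty$. By dominated convergence and the Riemann--Lebesgue lemma
the variance tends to $g\cE/4\pi^2$, where
$\cE=\int_{\mathbb{R}}|\lambda||\tilde F|^2d\lambda$. Dominated convergence also
gives
\begin{equation}
\int u_F^4\,d\nu\le C\int_0^\infty\rho^{-3}m_4(\rho\lambda)
|\tilde F(\lambda)|^4d\lambda\to0 , \label{four}
\end{equation}
and hence $\int|u_F|^3d\nu\to0$. The logarithm of the characteristic function,
$\int(e^{iu_F}-1-iu_F)\,d\nu$, therefore tends to $-g\cE/8\pi^2$. This proves
the Gaussian limit, with $\frac12\ip{v}{Bv}=g\cE/4\pi^2$.

In the same normalization $\frac12|v|^2=g\cE_0/4\pi^2$, where
$\cE_0=4\pi^2\sum|n||c_n|^2$. Thus $B$ is the matrix of the form $\cE$ relative
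to $\cE_0$. By Plancherel's theorem, $\cE$ is the integral of
$(F(x)-F(x'))^2/(x-x')^2$ over $\mathbb{R}^2$. Likewise $\cE_0$ is the integral
of this expression over $J\times\mathbb{R}$, $J=[0,2\pi]$, with $F$ extended
periodically. Let $\cE_J$ be the common part coming from $J^2$, and put
$q(x,x')=\sum_{m\ne0}(x-x'+2\pi m)^{-2}$. Then
\[
\cE=\cE_J+\iint_{J^2}\big(F(x)^2+F(x')^2\big)q,\qquad
\cE_0=\cE_J+\iint_{J^2}\big(F(x)-F(x')\big)^2q .
\]
Hence $\cE_0\le2\cE$, which is the first bound in (\ref{B}).

For the second, use $z^{-2}=\int_0^\infty se^{-sz}ds$ for $z>0$ to write
\[
\cE-\cE_0=2\iint_{J^2}F(x)F(x')\,q
=4\int_0^\infty\frac{s}{1-e^{-2\pi s}}\;\ell_s^+\ell_s^-\,ds ,
\]
where $\ell_s^+=\int_JF(x)e^{-sx}dx$ and $\ell_s^-=\int_JF(x)e^{-s(2\pi-x)}dx$.
Direct integration and the Cauchy--Schwarz inequality give
\[
\ell_s^\pm=\frac{1-e^{-2\pi s}}{s}\sum_n\frac{\pm in\,c_n}{s\mp in},\qquad
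|\ell_s^\pm|^2\le\Big(\frac{1-e^{-2\pi s}}{s}\Big)^2\frac{\cE_0}{2\pi^2}
\sum_{n=1}^M\frac{n}{s^2+n^2}.
\]
The trace norm of a product of two linear forms is at most the product of their
norms. Therefore
\[
\|B-I\|_1\le\frac2{\pi^2}\sum_{n=1}^M\int_0^\infty
\min\Big(2\pi,\frac1s\Big)\frac{n\,ds}{s^2+n^2}
\le C\sum_{n=1}^M\frac{1+\log n}{n}\le CL^2 .\qedhere
\]
\end{proof}

By the lemma, $\EE|T_n|^2\to gn(1+e_n)$ with $\sum|e_n|\le CL^2$. Inserting this
in (\ref{Ksc}) we obtain
\begin{equation}
\lim_{N\to\infty}\lim_{\kappa\to\infty}\EE K_{sc}[\psi]=
\int\psi(\tau)\,g\tau\,d\tau . \label{linear}
\end{equation}
This is the result of \cite{Dahl}. It holds for all $\tau$, so independent
orbits alone give no saturation.

\subsection*{Imposing a discrete spectrum}

\begin{theorem}
Let $g\in\{1,2\}$ and $\beta=2/g$, and suppose that assumption B and
(\ref{param}) hold. As $\kappa\to\infty$ and then $\epsilon\to0$, the law of the
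levels under $\PP(\,\cdot\,|\cA)$ converges weakly to a law $Q_N$. Moreover:

(a) For every spacing or correlation statistic $X$ there is a $\gamma>0$ such
that, for large $N$,
\[
Q_N\big(|X-\mu_N[X]|\ge N^{-\gamma}\big)\le\exp(-N^\gamma).
\]
In particular $Q_N[X]-\mu_N[X]\to0$.

(b) For every $\psi$ as in (\ref{Ksc}),
\[
\lim_{N\to\infty}\ \lim_{\epsilon\to0}\ \lim_{\kappa\to\infty}\
\EE\big(K_{sc}[\psi]\,\big|\,\cA\big)=\int\psi(\tau)K_\beta(\tau)\,d\tau .
\]
\end{theorem}

The mechanism is that the Gaussian weight $\exp(-\sum|t_n|^2/gn)$, evaluated on
a discrete spectrum, is the Boltzmann factor of Dyson's Coulomb gas at inverse
temperature $2/g$. Two things could spoil this. The conditioning introduces a
Jacobian, and the ends of the window make $B$ differ from $I$. The next two
lemmas treat them in turn. Put
\[
H=I-B^{-1},\qquad w=-B^{-1}b,\qquad V=\ip{y}{Hy}+2\ip{w}{y}.
\]

\begin{lemma}
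For fixed $N$ and $\epsilon$, $\PP(\cA)$ has a positive limit as
$\kappa\to\infty$. The law $Q_N$ exists, and
\begin{equation}
dQ_N=Z^{-1}\,\mathbf{1}_S\;e^{V+O(1/N)}\,d\mu_N , \label{Q}
\end{equation}
where $Z$ is a normalization and the error is uniform on $S$.
\end{lemma}

\begin{proof}
The distance to the compact set $\Gamma$ is differentiable almost everywhere.
At a point of differentiability outside $\Gamma$ its gradient has norm one, the
nearest point is unique, and the nearest point map is continuous. The gradient
of a Lipschitz function vanishes almost everywhere on a level set, so the set
at distance exactly $\epsilon$ from $\Gamma$ has measure zero. By lemma 1 the
limit $\kappa\to\infty$ thus amounts to giving $Y$ its Gaussian density, which
is positive.

The map $\theta\mapsto(t_n)$ is an injective immersion on configurations of
distinct points, since its derivative contains a Vandermonde matrix. So $\Gamma$
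is a compact $N$-dimensional submanifold with corners. In normal coordinates,
the volume element of its $\epsilon$-neighbourhood is $1+O(\epsilon)$ times the
product of the surface element of $\Gamma$ and the volume element of a normal
ball. The neighbourhood of the boundary of $\Gamma$ has relative volume
$O(\epsilon)$. As $\epsilon\to0$ the conditional law therefore tends to the
Gaussian density times the surface element:
\[
dQ_N\propto\mathbf{1}_S\;e^{-\ip{y+b}{B^{-1}(y+b)}}\sqrt{\det G}\;d\theta,
\qquad G_{jk}=\sum_{n=1}^Mn^2\cos n(\theta_j-\theta_k).
\]
Up to a constant, the exponent equals $V-|y|^2$.

On $S$, and for $j\ne k$, any sum of $\cos n(\theta_j-\theta_k)$ over
consecutive $n$ is bounded by $\pi M^{1/2}$. Summation by parts gives
$|G_{jk}|\le CM^{-1/2}G_{11}$. The diagonal entries are equal and constant, so
\[
\det(G/G_{11})=\big(1+O(NM^{-1/2})\big)^N=1+O(1/N).
\]
Summation by parts also bounds the terms $n>M$ of the series
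$\sum\cos(nx)/n=-\log|1-e^{ix}|$, at $x=\theta_j-\theta_k$, by $CM^{-1/2}$ in
total. Hence
\[
|y|^2=\sum_{n=1}^M\frac{|t_n|^2}{gn}=\frac Ng\sum_{n=1}^M\frac1n
-\frac2g\sum_{j<k}\log|e^{i\theta_j}-e^{i\theta_k}|+O(1/N).
\]
Since $2/g=\beta$, this proves (\ref{Q}).
\end{proof}

The function $V$ is not uniformly small. However, it cannot make a very rare
event likely.

\begin{lemma}
For every measurable set $E$ of configurations,
\begin{equation}
Q_N(E)\le e^{CL^5}\mu_N(E)^{c/L^2}. \label{compare}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{B}) and (\ref{param}), $\|H\|_1\le CL^2$ and $|w|^2\le CL^3$. Put
\[
\eta=\frac1{2(1+\|B-I\|_1)}\ge\frac c{L^2},\qquad p=\frac1{1-\eta}\le2 .
\]
The positive part $H_+$ of $H$ satisfies $H_+\le(1-2\eta)I$, and so
$pH_+\le(1-\eta)I$. We apply (\ref{quad}) of the appendix to $pH_+$ and $pw$,
and use $-\log(1-x)\le x/\eta$ for $0\le x\le1-\eta$. This gives
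\[
\mu_N[e^{pV}]\le\exp\Big(\frac{p\|H\|_1}{2\eta}+\frac{p^2|w|^2}{\eta}\Big)
\le e^{CL^5}.
\]
By H\"older's inequality, $\mu_N[\mathbf{1}_Ee^V]\le e^{CL^5}\mu_N(E)^\eta$.

It remains to bound the normalization from below. Diagonalizing $H$ and using
the second moment bound in (\ref{sub}), we get
$\mu_N[|V|]\le\frac12\|H\|_1+\sqrt2\,|w|\le CL^2$. Lemma 5(a) gives
$\mu_N(S)\ge\frac12$. By Jensen's inequality,
\[
\mu_N[\mathbf{1}_Se^V]\ge\mu_N(S)\exp\big(-\mu_N[|V|]/\mu_N(S)\big)
\ge\tfrac12e^{-CL^2}.
\]
Now (\ref{compare}) follows from (\ref{Q}).
\end{proof}

\begin{proof}[Proof of theorem 1]
By lemma 5 there is a $\gamma>0$ such that the event
$|X-\mu_N[X]|\ge N^{-\gamma}$ has $\mu_N$-probability at most
$\exp(-N^{2\gamma})$ for large $N$. By (\ref{compare}) its $Q_N$-probability is
at most $\exp(CL^5-cN^{2\gamma}/L^2)$. Since $L=N^{o(1)}$, this is eventually
less than $\exp(-N^\gamma)$. The statement about averages follows from
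$|X|\le CN^r$. This proves (a).

For (b), note that $K_{sc}[\psi]$ is a continuous function of $T$. The two inner
limits therefore give the $Q_N$-average of
$N^{-2}\sum\psi(n/N)|t_n+\Omega-N|^2$. By the triangle inequality, the square
root of this average differs by $O(L/\sqrt N)$ from $Q_N[X]^{1/2}$, where
\[
X=\frac1{N^2}\sum_{n\ge1}\psi(n/N)|t_n|^2 .
\]
Poisson summation shows that $X$ is the correlation statistic with $r=1$ and
$f(x)=\int_0^\infty\psi(\tau)\cos(2\pi\tau x)\,d\tau$. So (b) follows from (a)
and (\ref{circ}).
\end{proof}

\subsection*{The effect on the orbits}

We now ask what the conditioning does to the orbits. Write
$T_n=\int u_n\,d(\Pi-\nu)$, and split $K_{sc}=K_{diag}+K_{off}$, where
\[
K_{diag}[\psi]=\frac1{N^2}\sum_n\psi(n/N)\sum_i|u_n(l_i,a_i)|^2
\]
pairs each class of orbits with itself.

\begin{theorem}
Under the hypotheses of theorem 1 the following hold.

(a) Fix $N$ and $\epsilon$, and let $I_\kappa$ be intervals of lengths, placed
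anywhere, of width $o(d_0(\kappa))$. The total variation distance between the
conditioned and the poissonian law of the orbits with $l\in I_\kappa$ tends to
zero as $\kappa\to\infty$.

(b) In the limit of theorem 1(b), the conditional mean of $K_{diag}[\psi]$ tends
to $\int\psi\,g\tau\,d\tau$, and that of $K_{off}[\psi]$ tends to
$\int\psi\,(K_\beta-g\tau)\,d\tau$.

(c) Among all laws $\PP'$ of orbit sequences with $\PP'(\cA)=1$, the conditioned
law is the unique one of least relative entropy with respect to $\PP$. Suppose
that laws $\PP'$, depending on $N$, $\epsilon$ and $\kappa$, exceed this minimum
by at most $\Delta_N=o(N/L^2)$. Then for every spacing statistic $X$ and every
$\delta>0$,
\[
\lim_{N\to\infty}\limsup_{\epsilon\to0}\limsup_{\kappa\to\infty}\
\PP'\big(|X-\mu_N[X]|\ge\delta\big)=0 .
\]
\end{theorem}

\begin{proof}
(a) At fixed $N$, the contribution of $I_\kappa$ to $T$ has variance of order at
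most
\[
\rho^{-2}\int_{I_\kappa}(1+l)(1+l/\rho)^{-4}dl=O(|I_\kappa|/\rho)\to0 .
\]
Define $\cA'$ like $\cA$, but with this contribution left out. The boundary of
the $\epsilon$-neighbourhood of $\Gamma$ has measure zero, so lemma 1 gives
$\PP(\cA\triangle\cA')\to0$. As $\PP(\cA)$ has a positive limit, the laws
conditioned on $\cA$ and on $\cA'$ merge in total variation. But $\cA'$ is
independent of the orbits in $I_\kappa$.

(b) Without conditioning, $K_{diag}[\psi]$ and $K_{sc}[\psi]$ have the same
mean. The variance of $\sum_i|u_n(l_i,a_i)|^2$ is $\int|u_n|^4d\nu$, which tends
to zero by (\ref{four}). Conditioning on $\cA$ therefore does not change the
limiting mean of $K_{diag}[\psi]$. Now use (\ref{linear}) and theorem 1(b).

(c) Write $\PP_\cA=\PP(\,\cdot\,|\cA)$. The first claim follows from the identity
\[
\mathrm{Ent}(\PP'|\PP)=-\log\PP(\cA)+\mathrm{Ent}(\PP'|\PP_\cA).
\]
Let $E$ be the closed set of configurations with $|X-\mu_N[X]|\ge\delta$. Weak
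convergence, (\ref{compare}) and lemma 5(b) give, for large $N$,
\[
\limsup_{\epsilon\to0}\limsup_{\kappa\to\infty}\PP_\cA(E)\le Q_N(E)
\le e^{-c_\delta N/L^2}.
\]
The second claim now follows from the standard entropy inequality
$\PP'(E)\log(1/\PP_\cA(E))\le\mathrm{Ent}(\PP'|\PP_\cA)+\log2$.
\end{proof}

For $g=1$ the off-diagonal sum thus vanishes up to $\tau=1$ and equals $1-\tau$
afterwards. For $g=2$ and $\tau<1$ it equals
$-\tau\log(1+2\tau)=-2\tau^2+2\tau^3-\cdots$. Within the model, this locates the
deviation from the linear law, and shows that saturation follows from the
discreteness of the spectrum.

\section{The role of the assumptions}

Assumption B goes back to the numerical work of Harayama and Shudo on a
dispersing billiard \cite{HS}. Such evidence concerns the scale of the mean
spacing of lengths. Theorem 2(a) shows that the conditioned process has the
same behaviour there. The condition on $m_4$ says that $1/|\Lambda|$ tends to
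zero on average over the orbits that carry the sum rule, so uniform
hyperbolicity is not required. The condition on $m_2$ holds, for instance, if
the amplitudes are real or have uniformly distributed phases. Theorem 1 uses
assumption B only through lemma 1, and it holds for any random sequence of
orbits with the same Gaussian limit.

The minimal distance in the definition of $S$ is not the source of level
repulsion. It is less than $N^{-2}$ mean spacings, and $N$ independent uniform
levels belong to $S$ with probability at least $1-1/N$. Equally spaced levels
belong to $S$ too. Assumption A therefore admits both uncorrelated and rigid
spectra. It is the weight supplied by the orbits that selects (\ref{RMT}).

Conditioning is a modelling step that is not taken in \cite{Dahl}. By theorem
2(c) it is the smallest change of the poissonian law, in relative entropy, that
enforces $\cA$, and any nearly smallest change gives the same spacings. The way
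the tolerance is measured is part of the model, because $\Gamma$ itself has
measure zero. The Euclidean norm may be replaced by
$(\sum n^\sigma|z_n|^2)^{1/2}$ for any fixed $\sigma\ge-2$. The weights $n^2$ in
$G$ then become $n^{2+\sigma}$, and the summation by parts in lemma 2 is
unchanged. The choice $\sigma=-2$ compares staircases in mean square. We claim
nothing for norms that concentrate on the first coefficients, since $\det G$
need not then be nearly constant.

Three further limitations should be noted. The limit $\kappa\to\infty$ is taken
first, and we give no rate in $\kappa$. The spectrum is constrained in one
window, whereas a real billiard has a discrete spectrum everywhere, so theorem
2(a) need not describe a real billiard on intervals that wide. Finally, lemma 4
needs $\beta\le2$, and the symplectic class is not covered.

\section{Discussion}

Argaman et al.\ \cite{Argam} assumed random matrix statistics and deduced the
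correlations that periodic orbits must then have. In theorem 2(b) the
off-diagonal sum that they start from is a conclusion. That such correlations
can coexist with poissonian behaviour on small scales was argued, with
numerical support, in \cite{CPS,SV}.

Sieber and Richter \cite{SR} traced the term $-2\tau^2$ to pairs of orbits that
differ in a close encounter. M\"uller, Heusler, Braun, Haake and Altland extended
this to all orders \cite{MHBHA} and beyond the Heisenberg time \cite{HMABH}.
Higher correlations are treated in \cite{MN}, and \cite{MS} is a recent review.
That theory concerns actual orbits, which ours does not. It is, however, a
formal summation, without control of the omitted terms. Theorem 1 is a proof,
and it also covers spacing distributions and shows that the statistics are
self-averaging. Rigorous results for ensembles of actual operators, such as
\cite{Rud,Moy}, concern smooth counting functions and correspond to
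$\tau\to0$.

The closest idea is due to Bogomolny and Keating \cite{BK}, who combined the
diagonal approximation with the discreteness of the spectrum through a
quantization condition. Schemes of this type reproduce the GUE correlations,
but only the leading asymptotic terms for the GOE; see \cite{Nagao}. Imposing
discreteness by conditioning gives both classes exactly.

The Coulomb gas is Dyson's \cite{Dyson}, and the expression of its energy as
$\sum|t_n|^2/n$ is classical. Jalabert, Pichard and Beenakker \cite{JPB}
postulated a gas of levels with a pair interaction, and inferred the interaction
from the two-point function. In lemma 2 the Gibbs form is derived. Prange
\cite{Prange} constrained a circular ensemble to reproduce the short orbits.
Sawin \cite{Sawin} weighted the Haar measure by the density of a random Euler
product, and motivated this by conditioning the two models to be close. In both
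works the random matrix measure is an input. Here it is obtained from the
classical sum rule, the multiplicity $g$, and the requirement that the orbits
sum to a spectrum.

\section*{Appendix}

The two lemmas below concern only $\mu_N$, with $\beta=2/g\in\{1,2\}$. They use
known methods. For $\beta=2$ the first bound in (\ref{sub}) is a classical
companion of the strong Szeg\H{o} theorem.

\begin{lemma}
For all $v\in\mathbb{C}^M$,
\begin{equation}
\mu_N\big[e^{2\ip{v}{y}}\big]\le e^{|v|^2},\qquad
\mu_N\big[\ip{v}{y}^2\big]\le\tfrac12|v|^2 . \label{sub}
\end{equation}
If $R$ is a real symmetric matrix with $0\le R<I$, then
\begin{equation}
\mu_N\big[e^{\ip{y}{Ry}+2\ip{v}{y}}\big]\le
\det(I-R)^{-1/2}\,e^{\ip{v}{(I-R)^{-1}v}} . \label{quad}
\end{equation}
\end{lemma}

\begin{proof}
Give polynomials in the power sums $t_1,t_2,\dots$ the scalar product in which
the monomials $\prod t_n^{k_n}$ are orthogonal, with squared norms
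$\prod(gn)^{k_n}k_n!$. The Jack functions $J_\lambda$ with parameter $g$ form an
orthogonal basis. By \cite[Lemma 4.2]{JM} they are also orthogonal under
$\mu_N$. They vanish if the partition $\lambda$ has more than $N$ parts, and
otherwise
\[
\mu_N\big[|J_\lambda|^2\big]=\|J_\lambda\|^2
\prod_{(i,j)\in\lambda}\frac{N+(j-1)g-(i-1)}{N+jg-i}.
\]
Each factor is at most one, because $g\ge1$. Hence $\mu_N[|f|^2]\le\|f\|^2$ for
every polynomial $f$. Apply this to the Taylor polynomials of
$f=\exp\sum\bar v_ny_n$, which converge uniformly on configurations. Since
$|f|^2=e^{2\ip{v}{y}}$ and $\|f\|^2=e^{|v|^2}$, we get the first bound in
(\ref{sub}). Expanding it at $v=0$ gives the second.

Let $\xi$ have density $\pi^{-M}e^{-|\xi|^2}$. For $\xi$ the bounds (\ref{sub})
are equalities. The integrand in (\ref{quad}) is the average over $\xi$ of
$\exp(2\ip{R^{1/2}\xi+v}{y})$. By (\ref{sub}), its mean can only increase if $y$
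is replaced by an independent copy of $\xi$. The resulting Gaussian integral is
the right side of (\ref{quad}).
\end{proof}

The next proof combines Maurey's approach to concentration \cite{Maurey} with
the convexity of the Coulomb energy in the gaps, which is also exploited in
\cite{EHL}.

\begin{lemma}
(a) $\mu_N(S)\ge1-1/N$.

(b) For a spacing statistic,
$\mu_N(|X-\mu_N[X]|\ge\delta)\le Ce^{-cN\delta^4}$ for all $\delta>0$.

(c) For a correlation statistic there is a $\gamma>0$ such that
$\mu_N(|X-\mu_N[X]|\ge N^{-\gamma})\le\exp(-N^{2\gamma})$ for large $N$.
\end{lemma}

\begin{proof}
Start the labelling at a level chosen uniformly at random. The gaps then have a
density proportional to $e^{-U}$ on the simplex $s_i>0$, $\sum s_i=N$, where
\[
U(s)=-\beta\sum_{1\le j<k\le N}\log\sin\frac{\pi(s_j+\dots+s_{k-1})}{N}.
\]
Every term is convex.

(a) By Pr\'ekopa's theorem \cite{Prek}, $h(x)=-\log\mu_N(s_1>x)$ is convex, and
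$h(0)=0$. The variable $h(s_1)$ is exponential with mean one, and $s_1$ has mean
one. Jensen's inequality gives $h(1)\le1$. Hence
$\mu_N(s_1\le x)\le h(x)\le x$ for $x\le1$. Take $x=NM^{-1/2}/2\pi\le N^{-2}$
and sum over the $N$ gaps.

(b) The $N$ pairs of neighbours contribute the terms
$-\beta\log\sin(\pi s_i/N)$ to $U$. These remain convex when $\beta\log s_i$ is
added, so $U+\beta\sum\log s_i$ is convex. For two gap vectors put
\[
r_i=\frac{|s_i-s_i'|}{s_i+s_i'},\qquad D(s,s')=\frac1N\sum_i|s_i-s_i'|^{1/2}.
\]
Two applications of the Cauchy--Schwarz inequality give
$D^4\le\frac4N\sum r_i^2$. Therefore
\[
U(s)+U(s')-2U\Big(\frac{s+s'}2\Big)\ge-\beta\sum_i\log(1-r_i^2)
\ge\frac N4D(s,s')^4 .
\]
The Pr\'ekopa--Leindler inequality states that
$(\int f_3)^2\ge\int f_1\int f_2$ whenever nonnegative functions satisfy
$f_3(\frac{s+s'}2)^2\ge f_1(s)f_2(s')$. Suppose that $D\ge d$ on $E\times E'$.
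On the simplex take $f_1=\mathbf{1}_Ee^{-U}$, $f_2=\mathbf{1}_{E'}e^{-U}$ and
$f_3=e^{-Nd^4/8}e^{-U}$. We obtain $\mu_N(E)\mu_N(E')\le e^{-Nd^4/4}$. So if
$|X(s)-X(s')|\le\lambda D(s,s')$ and $m$ is a median of $X$, then
\begin{equation}
\mu_N(|X-m|\ge\delta)\le4\exp\Big(-\frac{N\delta^4}{4\lambda^4}\Big).
\label{conc}
\end{equation}
A bounded Lipschitz function is H\"older continuous with exponent $\frac12$, so
a spacing statistic has $\lambda\le C$. Then (\ref{conc}) gives
$|\mu_N[X]-m|\le CN^{-1/4}$, and (b) follows.

(c) We first exclude large clusters. The function
$\chi(\theta)=\sin^2(N\theta/2)/(N^2\sin^2(\theta/2))$ is at least $4/\pi^2$ for
$|\theta|\le\pi/N$. For fixed $\theta_0$,
\[
\sum_j\chi(\theta_j-\theta_0)=1+\frac2N\Re\sum_{n=1}^{N-1}
\Big(1-\frac nN\Big)e^{-in\theta_0}t_n=1+2\ip{v}{y},\qquad |v|\le1 .
\]
By (\ref{sub}) and Markov's inequality, this exceeds $1+z$ with probability at
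most $e^{-z^2/4}$. Put $\alpha=1/(8r+14)$. Outside an event of probability
$N\exp(-cN^{2\alpha})$, every interval $[n,n+1)$ thus contains at most
$N^\alpha$ of the $x_j$.

Let $X'$ be the part of $X$ in which all $|k_i-j|\le N^{2\alpha}$. Outside the
exceptional event, each omitted term has some
$|x_{k_i}-x_j|\ge N^\alpha-2$, and each unit cube of arguments of $f$ receives
at most $CN^{\alpha r}$ terms for a given $j$. The rapid decay of $f$ then gives
$|X-X'|\le1/N$ for large $N$.

For each $j$, the sum in $X'$ has $O(N^{2\alpha r})$ terms, and each is a
bounded Lipschitz function of $O(N^{2\alpha})$ consecutive gaps. So
(\ref{conc}) applies to $X'$ with $\lambda\le CN^{2\alpha(r+1)}$. Take
$\delta=N^{-\alpha}$ and note that $1-4\alpha-8\alpha(r+1)=2\alpha$. With $m$ a
median of $X'$, we find
\[
\mu_N\big(|X-m|\ge2N^{-\alpha}\big)\le(N+4)\exp(-cN^{2\alpha}).
\]
Since $X$ and $m$ are $O(N^r)$, it follows that $|\mu_N[X]-m|\le3N^{-\alpha}$ for
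large $N$. Thus (c) holds with any $0<\gamma<\alpha$.
\end{proof}

\end{document}
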